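# On the speed of convergence for the last time an estimator is more than ε from its target value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_\varepsilon$ be the last $n$ for which a $p$-dimensional estimator is at least $\varepsilon$ from its target, in an arbitrary norm. Hjort and Fenstad found the limit distribution of $\varepsilon^2N_\varepsilon$. We replace their limit theorem by a finite-sample inequality. For averages, the error of the limit approximation is at most a constant times $p^{1/4}$ times the Lindeberg ratio, with no assumption beyond finite variance. A finite moment of order $q\in(2,3]$ therefore gives the rate $\varepsilon^{q-2}$, which cannot be improved. The constant does not depend on the norm, and the factor $p^{1/4}$ disappears when the third moment is spread over sufficiently many directions. The rate $\varepsilon$ is also obtained for smooth functions of averages, maximum likelihood estimators and Lipschitz differentiable functionals.

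**Key words:** *Berry–Esseen bound; boundary crossing; convex sets; sequential confidence regions; the last n*

## 1. Introduction and summary

Let $\hat\theta_n$ estimate $\theta_0\in\mathbb R^p$ from the first $n$ of a sequence of i.i.d. observations. For a norm $\|\cdot\|$, put
$$N_\varepsilon=\sup\{n\ge1:\|\hat\theta_n-\theta_0\|\ge\varepsilon\},$$
with $\sup\emptyset=0$. Suppose that
$$\hat\theta_n-\theta_0=\Sigma^{1/2}(\bar Z_n+R_n).\tag{1.1}$$
Here $\Sigma$ is positive definite, and $\bar Z_n=S_n/n$ is an average of i.i.d. vectors, one per observation, with mean zero and identity covariance matrix. The main theorem of Hjort and Fenstad (1992) says that if $D_m=\sqrt m\sup_{n\ge m}\|\Sigma^{1/2}R_n\|\to_p0$, then
$$\varepsilon^2N_\varepsilon\to_d G_{\max}^2=\max_{0\le s\le1}\|\Sigma^{1/2}W(s)\|^2,\tag{1.2}$$
where $W$ is standard $p$-dimensional Brownian motion. How accurate is (1.2) for a given $\varepsilon$?

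The question has three parts. (i) What is the order of the error under a third moment condition? (ii) Is there a bound that needs only the second moments assumed in (1.2)? (iii) How does the error depend on the norm and the dimension?

Section 2 states the answer for averages. The order is $\varepsilon$, there is a second moment bound, and the norm enters only through a scale factor. Section 3 supplies estimates for Brownian motion in a convex cone, and Section 4 completes the proof. Section 5 carries the rate $\varepsilon$ over to the three classes of estimators considered by Hjort and Fenstad. Section 6 shows that the rates are sharp. Section 7 contains further remarks, including the part of (iii) that remains open.

Limit laws for last times go back to Robbins, Siegmund and Wendel (1968). They were extended by Kao (1978), Stute (1983), Bose and Chatterjee (2001), and, for Hadamard differentiable functionals, Grønneberg and Hjort (2011). The closest results on rates are those of Nagaev (1970) and Sakhanenko (1974). They obtained the order $n^{-1/2}$, under third moments, for the probability that a one-dimensional walk stays between two Lipschitz curves. Sakhanenko's bound is linear in the third moment and has an infinite-horizon version. For a scalar average with three moments, the rate below should therefore be regarded as essentially theirs. Keener (2013) gives correction terms for smooth one-dimensional boundaries. For vectors and general norms the boundary has edges and corners, and we know of no earlier result giving the optimal rate. At a single sample size, the corresponding result is the Berry–Esseen theorem for convex sets. It holds with the factor $p^{1/4}$ by Bentkus (2003), and with an absolute constant by the recent preprints of Ling (2026) and Zhilova (2026).

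The proof uses Lindeberg's replacement method, arranged so that two derivatives fall on the killed Brownian density and only one difference falls on the random walk. The second derivatives are controlled by a directional form of the classical boundary identity for convex domains; see Grisvard (1985), and Da Prato and Lunardi (2012) for Gaussian weights. Lemma 1 uses a supermartingale in the spirit of Denisov and Wachtel (2021). The conditioning in Section 5 is akin to the concentration method of Chen and Shao (2007).

## 2. Speed of convergence of $\varepsilon^2N_\varepsilon$

Throughout, $|\cdot|$ is the Euclidean norm, and $C$ denotes absolute constants that may change from line to line. Let $F$ be the distribution function of $G_{\max}^2$, and put
$$\sigma=\max_{|x|=1}\|\Sigma^{1/2}x\|,\qquad L(n)=E\,|Z|^2\min(1,|Z|/\sqrt n).$$
When $\beta=E|Z|^3$ is finite, put
$$b=\max_{|e|=1}E\,|Z|\langle Z,e\rangle^2,\qquad \Lambda=\min\{p^{1/4}\beta,\ \beta+p^{3/8}\sqrt{\beta b}\}.$$

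**Theorem 1.** *Suppose that $R_n=0$. For $\varepsilon>0$ and $y\ge0$, let $n_y=\max(y,\sigma^2)/\varepsilon^2$. Then*
$$|\Pr\{\varepsilon^2N_\varepsilon\le y\}-F(y)|\le Cp^{1/4}L(n_y).\tag{2.1}$$
*If $\beta$ is finite, then also*
$$|\Pr\{\varepsilon^2N_\varepsilon\le y\}-F(y)|\le C\Lambda/\sqrt{n_y}\le C\Lambda\,\varepsilon/\sigma.\tag{2.2}$$

**Remarks.** (i) For $2<q\le3$, (2.1) bounds the Kolmogorov distance by $Cp^{1/4}E|Z|^q(\varepsilon/\sigma)^{q-2}$.

(ii) For a general remainder, the triangle inequality and (2.1) give, for every $x>0$,
$$\begin{aligned}|\Pr\{N_\varepsilon\le m\}-F(m\varepsilon^2)|\le{}& Cp^{1/4}L(m)+\Pr\{D_m>x\}\\&+F\big((\varepsilon\sqrt m+x)^2\big)-F\big((\varepsilon\sqrt m-x)_+^2\big).\end{aligned}$$
Since $L(m)\to0$ and $F$ is continuous, Theorem 1 contains (1.2).

(iii) We have $\Lambda\le2\beta$ whenever $b\le p^{-3/4}\beta$. If all unit projections of $Z$ have third absolute moment at most $c$, then Hölder's inequality and $\beta\ge p^{3/2}$ give $\Lambda\le(1+c^{1/3})\beta$. Only the second entry in $\Lambda$ relies on the 2026 preprints.

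We shall use three facts about a convex Borel set $\mathcal K$. Write $B$ for the closed unit ball, $\mathcal K\ominus aB=\{x:x+aB\subset\mathcal K\}$, and $\phi_t$ for the density of $W(t)$. A vector subscript denotes differentiation along that vector. Thus $\phi_z$ and $\phi_{zz}$ are derivatives of $\phi_t$ when $t$ is understood.

First, the standard Gaussian surface area of $\mathcal K$ is at most $4p^{1/4}$ (Ball, 1993). Hence, as in Raič (2019, Proposition 1.1),
$$\Pr\{W(t)\in(\mathcal K+aB)\setminus\mathcal K\},\quad\Pr\{W(t)\in\mathcal K\setminus(\mathcal K\ominus aB)\}\ \le\ 4p^{1/4}a/\sqrt t.\tag{2.3}$$

Second, a line parallel to $z$ meets $\mathcal K$ in an interval. For $0\le r\le1$, the indicators $1_{\mathcal K}(x+rz)$ and $1_{\mathcal K}(x)$ therefore differ on a part of the line of length at most $2|z|$. Bounding the weight by its supremum on each line, we get
$$\int f(x)\,|1_{\mathcal K}(x+rz)-1_{\mathcal K}(x)|\,dx\le Cc_f\min(1,|z|/\sqrt t).\tag{2.4}$$
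Here $c_f=1$ for $f=\phi_t$ and for $f=(1+|x|/\sqrt{pt})\phi_t$. For $f=|\phi_z|$ we have $c_f=|z|/\sqrt t$, and for $f=|\phi_{zz}|$ we have $c_f=|z|^2/t$.

Third, let $\Delta_n=\sup_{\mathcal K}|\Pr\{S_n/\sqrt n\in\mathcal K\}-\Pr\{W(1)\in\mathcal K\}|$. Then
$$\Delta_n\le400p^{1/4}\beta/\sqrt n,\qquad\Delta_n\le980\beta/\sqrt n,\qquad\Delta_n\le Cp^{1/4}L(n).\tag{2.5}$$
The first bound is due to Bentkus (2003). The second is due to Ling (2026), and Zhilova (2026) gives a smaller constant. The third follows from the first by truncating $Z$ at $|Z|=\sqrt n$. Indeed, suppose $l=L(n)\le1/4$. Truncation changes the sum with probability at most $l$ and leaves a third moment at most $\sqrt n\,l$. It moves the mean of $S_n/\sqrt n$ by at most $l$, and its covariance matrix by at most $2l$ in trace norm. These last two changes move the normal law by at most $Cl$ in total variation.

We also need a one-dimensional estimate.

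**Lemma 1.** *Let $0<h\le1\le\lambda$. Let $\zeta_i$ be real i.i.d. variables with mean zero, variance $h$, and $E\zeta^2\min(|\zeta|,\lambda)\le h\eta$. For $d,\mu\ge0$ and $0<T\le\lambda^2$,*
$$\Pr\{\zeta_1+\dots+\zeta_j\le d+\mu jh\text{ for all }j\le T/h\}\le C(d+\eta)(\mu+T^{-1/2}).$$

**Proof.** Since $E\zeta^21\{\zeta^2\ge h/2\}\ge h/2$, we have $h\le8\eta^2$. Put $a=48\eta$, $\ell=1/\{48(\mu+T^{-1/2})\}$, and
$$x_j=a+d+\mu jh-\zeta_1-\dots-\zeta_j.$$
We may assume $x_0\le\ell$. Then $\mu h\le\ell$, and also $2\ell\le\lambda$. Let
$$V(x)=\sqrt{ax}+x-x^2/(8\ell)\quad\text{on }[0,4\ell],$$
with $V=0$ to the left and $V$ constant to the right. This function is concave and nondecreasing on $[0,\infty)$.

For $a\le x\le2\ell$ we have $V'(x)\le3/2$. On $[x/2,3x/2]$ we have $-V''\ge c(x)$, where $c(x)=a/(8x^2)+1/(4\ell)$. Therefore
$$V(x-\zeta)-V(x)+V'(x)\zeta\le-\tfrac12c(x)\zeta^21\{|\zeta|\le x/2\}+\tfrac32|\zeta|1\{|\zeta|>x\}.$$
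The moment condition gives $E\zeta^21\{|\zeta|>x/2\}\le2h\eta/x\le h/2$ and $E|\zeta|1\{|\zeta|>x\}\le h\eta/x^2$. Hence $EV(x-\zeta)\le V(x)-h/(16\ell)$.

Adding the drift $\mu h$ increases $V$ by at most $h/(32\ell)$. So $V(x_j)+jh/(32\ell)$ is a nonnegative supermartingale up to the first exit $\nu$ of $x_j$ from $[a,\ell]$. Since $V(x_0)\le2x_0$ and $V(\ell)\ge7\ell/8$, we obtain
$$\Pr\{x_\nu>\ell\}\le Cx_0/\ell,\qquad\Pr\{\nu>T/h\}\le64x_0\ell/T\le Cx_0/\ell.$$
The event in the lemma implies one of these two events. □

## 3. Brownian motion in a convex cone

Let $K$ be a bounded open convex set containing the origin, with smooth boundary. Denote its outer normal by $\mathbf n$ and surface measure by $\mathcal H$. The function
$$w(s,y)=\Pr\{y+W(s')\in K\text{ for all }s'\le s\}$$
is smooth on $(0,\infty)\times\bar K$, vanishes on $\partial K$, and solves $\partial_sw=\frac12\Delta w$. For $0<s<1$, put $\psi=\phi_{1-s}$ and $\omega(s)=s^{3/4}(1-s)^{1/2}$. Define the quadratic form
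$$Q(z)=\int_0^1\omega(s)\int_K\psi\,|\nabla w_z|^2\,dy\,ds.$$

**Lemma 2.** *The following bounds hold.*

(a) $|\nabla w(s,\cdot)|\le C/\sqrt s$.

(b) $\displaystyle\int_0^1s^{-1/2}(1-s)^{-1}\int_{\partial K}\psi\,\langle y,\mathbf n\rangle\,d\mathcal H\,ds\le Cp^{1/4}$.

(c) $Q(z)\le C|z|^2$ *and* $\operatorname{tr}Q\le Cp^{1/4}$.

**Proof.** (a) Let $y\in K$, and consider the path $X(s')=y+W(s')+(1-2s'/s)_+z$. By the Cameron–Martin formula, its law is within $C|z|/\sqrt s$ of that of $y+z+W$ in total variation. Suppose that $X$ stays in $K$ up to time $s$, while $y+W$ does not. Then $y+W$ leaves $K$ by time $s/2$. For a further time $s/2$, it never passes more than $|z|$ beyond the tangent plane at the exit point. By the reflection principle this has probability at most $C|z|/\sqrt s$. Hence $w(s,y+z)-w(s,y)\le C|z|/\sqrt s$.

(b) Let $g(s)=\int_K\psi\,dy$. Since $\partial_s\psi=-\frac12\Delta\psi$,
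$$g'(s)=\frac1{2(1-s)}\int_{\partial K}\psi\,\langle y,\mathbf n\rangle\,d\mathcal H\ge0.$$
Moreover $\int_0^1g'\le1$ and $g'(s)\le\int|\partial_s\psi|\le C\sqrt p/(1-s)$. Now split $\int_0^1s^{-1/2}g'(s)\,ds$ at $s=1/(2\sqrt p)$.

(c) Let $\mathcal E_z(s)=\int_K\psi w_z^2\,dy$. Green's formula gives
$$\mathcal E_z'+\int_K\psi|\nabla w_z|^2=\int_{\partial K}\big(\psi w_zw_{z\mathbf n}-\tfrac12w_z^2\psi_{\mathbf n}\big).\tag{3.1}$$
On $\partial K$ we have $\nabla w=w_{\mathbf n}\mathbf n$, $w_{\mathbf n}\le0$ and $\Delta w=0$. By convexity the Hessian of $w$ is nonpositive on the tangent plane, and so $w_{\mathbf{nn}}\ge0$. Writing $z=\langle z,\mathbf n\rangle\mathbf n+z'$, we find
$$2w_zw_{z\mathbf n}-w_{\mathbf n}w_{zz}=w_{\mathbf n}\big(\langle z,\mathbf n\rangle^2w_{\mathbf{nn}}-w_{z'z'}\big)\le0.$$
Next, let $\Phi=\psi w_z\nabla w$. The field $\Phi_z-z\operatorname{div}\Phi$ is divergence free, so its flux through $\partial K$ is zero. Written out, this says
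$$\int_{\partial K}(\psi w_{\mathbf n}w_{zz}-w_z^2\psi_{\mathbf n})=-\int_{\partial K}\psi_zw_zw_{\mathbf n}.$$
Inserting the last two displays in (3.1) gives
$$\mathcal E_z'+\int_K\psi|\nabla w_z|^2\le-\tfrac12\int_{\partial K}|\nabla w|^2\langle z,\mathbf n\rangle\psi_z.\tag{3.2}$$

Projection along $z$ shows that $\int_{\partial K}|\langle z,\mathbf n\rangle\psi_z|\le C|z|^2/(1-s)$. By (a), the right side of (3.2) is thus at most $C|z|^2/\{s(1-s)\}$. Conditioning on $W$ shows that $w(s,\cdot)$ is a mixture of indicators of convex sets. Hence (a), (2.4) and Ball's bound give, for an orthonormal basis $(e_i)$,
$$\mathcal E_z\le\frac{C|z|^2}{\sqrt{s(1-s)}},\qquad\sum_i\mathcal E_{e_i}\le\frac C{\sqrt s}\int_K\psi|\nabla w|\le\frac{Cp^{1/4}}{\sqrt{s(1-s)}}.$$
Multiply (3.2) by $\omega$ and integrate by parts in $s$. We have $\omega\mathcal E_z\to0$ at $s=0$, the term at $s=1$ has the favourable sign, and $\omega'\le s^{-1/4}(1-s)^{1/2}$. This gives $Q(z)\le C|z|^2$.

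For the trace, sum (3.2) over the basis first. The right side becomes at most $C\{s(1-s)\}^{-1}\int_{\partial K}\psi\langle y,\mathbf n\rangle$, and (b) applies. □

Now let $\tau=\inf\{t\ge1:W(t)\notin tK\}$. Since $sW(1/s)$ is a Brownian motion, the density of $W(t)$ on $\{\tau>t\}$ is
$$\rho_t=\phi_tv,\qquad v(t,x)=w(1-1/t,\,x/t),$$
extended by zero outside $tK$. Under the substitution $s=1-1/t$, $y=x/t$ we have
$$\phi_t\,dx=\psi\,dy,\qquad v_{zz}\,dt=w_{zz}\,ds,\qquad|\nabla v|\le C/\sqrt{t(t-1)}.\tag{3.3}$$
By Green's formula, the law of $(\tau,W(\tau))$ on $\{1<\tau<\infty\}$ is $\frac12|\nabla\rho_t|\,d\mathcal H\,dt$. In the new variables this is $\frac12\psi|\nabla w|\,d\mathcal H\,ds$.

At a point $x\in\partial(tK)$, call $\mu=\langle x/t,\mathbf n\rangle$ the *slope*. Parts (a) and (b) of the lemma show that the slope at exit satisfies
$$E[\tau\mu;\,1<\tau<\infty]\le Cp^{1/4}.\tag{3.4}$$

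Finally, for $1\le t\le2$,
$$\Pr\{\tau\le t,\ W(t)\in tK\}\le2\Pr\{W(1/t)\in K,\ W(1)\notin K\}\le C\sqrt{p(t-1)}.\tag{3.5}$$
The first inequality uses time inversion. Once the motion has left $K$, a supporting half-space shows that it ends outside $K$ with probability at least $\frac12$. The second inequality is (2.4), applied conditionally on $W(1)-W(1/t)$. No smoothness is needed for (3.5).

## 4. Proof of Theorem 1

### 4A. Reductions

Fix $m\ge1$, and put
$$h=1/m,\qquad t_k=kh,\qquad\xi_i=\sqrt hZ_i,\qquad K=\{x:\|\Sigma^{1/2}x\|<\varepsilon\sqrt m\}.$$
Then
$$\{N_\varepsilon\le m\}=\{\xi_1+\dots+\xi_k\in t_kK\text{ for all }k>m\},$$
while $\Pr\{\tau=\infty\}=\Pr\{G_{\max}^2<m\varepsilon^2\}$.

Let $\lambda=\max\{1,\sigma/(\varepsilon\sqrt m)\}$ and $n_0=\lambda^2m$. The largest centred ball in $K$ has radius $\varepsilon\sqrt m/\sigma$. The supporting planes at two opposite points of contact show that, for some unit vector $e$,
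$$B/(2\lambda)\subset K,\qquad K\subset\{|\langle x,e\rangle|<1/\lambda\}\ \text{ if }\lambda>1.\tag{4.1}$$
When $\lambda>1$, staying in the cone after a time $t\le2$ forces two independent unit-time increments of $\langle W,e\rangle$ to be $O(1/\lambda)$. This has probability at most $C\lambda^{-2}$. Together with (3.5) and Brownian scaling, the argument shows that $F$ is continuous and that
$$F(y)\le Cy/\sigma^2,\qquad F((m+1)\varepsilon^2)-F(m\varepsilon^2)\le C\lambda^{-2}\sqrt{ph}.\tag{4.2}$$

Write $z_*=\min(|z|,\lambda)$, $t_*=\min(t,\lambda^2)$ and $\kappa(t)=t_*/\lambda^2$. Let
$$A=E\min(1,|Z|/\sqrt{n_0})ZZ',\qquad\delta=\operatorname{tr}A=L(n_0).$$
Let $\alpha$ be the largest eigenvalue of $A$, and put $\eta=\lambda\alpha$. Then $E\,\xi_*\xi\xi'=h\lambda A$, so Lemma 1 applies to every unit projection of $\xi$.

We may assume $\delta<\frac12$. Restricting the expectation to $|Z|^2\ge p/2$ gives $L(n)\ge\frac p2\min(1,\sqrt{p/(2n)})$. Therefore
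$$\delta\ge p^{3/2}/\sqrt{8n_0},\qquad\eta\ge\lambda\delta/p\ge\sqrt{ph/8}.\tag{4.3}$$
For a Gaussian step $\zeta\sim N(0,hI)$, it follows that $E|\zeta|\zeta\zeta'\preceq Ch\lambda(\delta/p)I$. Every moment bound used below for $\xi$ thus holds for $\zeta$ as well, up to a constant.

Exhaust $K$ by smooth symmetric convex sets. A convergent path together with its limit is compact, so both probabilities of interest converge along the exhaustion. We may therefore take $\partial K$ to be smooth, while keeping (4.1).

### 4B. The survival function of the walk

Let $Y_j=\xi_1+\dots+\xi_j$. For $k>m$ and $0\le a\le2\eta$, define
$$\mathcal K_k^a=\bigcap_{j\ge0}(t_{k+j}K+aB-Y_j),\qquad u_k^a(x)=\Pr\{x\in\mathcal K^a_k\},\qquad u_k=\frac1\eta\int_0^\eta u_k^a\,da.$$
The random sets are convex, and $\mathcal K_k^a\ominus aB=\mathcal K_k^0$. The Markov property gives
$$u_k(x)=Eu_{k+1}(x+\xi)\quad\text{for }x\in t_kK.\tag{4.4}$$

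Suppose $\lambda>1$. By (4.1), the set $\mathcal K_k^a$ is empty unless $\langle Y_j,e\rangle\le2t_k/\lambda+4\eta+jh/\lambda$ for all $j$. By Lemma 1 with $T=\lambda^2$, this event has probability at most
$$C(t_k/\lambda+\eta)/\lambda.\tag{4.5}$$
If $\eta>1/\lambda$, then (4.2) and (4.5) bound both $\Pr\{N_\varepsilon\le m\}$ and $\Pr\{\tau=\infty\}$ by $C\alpha$, which suffices. So assume $\eta\le1/\lambda$. This is automatic when $\lambda=1$.

**Lemma 3.** *Let $t\ge1$ and $t_k-2h\le t\le t_k$.*

(a) *The functions $u_k^a$ and $u_k$ are mixtures of indicators of convex sets, with total mass at most $C\kappa(t)$.*

(b) *Suppose $K\subset\{\langle\cdot,\mathbf n\rangle<\mu\}$ for a unit vector $\mathbf n$, and let $d=(\mu t-\langle x,\mathbf n\rangle)_+$. Then*
$$u_k^a(x)\le C\kappa(t)\min\{1,(d+\eta)(\mu+t_*^{-1/2})\}.$$

(c) $|u_k(x+z)-u_k(x)|\le Cz_*\big(|x|/t+\sqrt{p/t_*}\big)$.

(d) *Let $\|y\|_K$ be the norm with unit ball $K$. If $t\notin[\|y\|_K/6,\,2\|y\|_K]$, there is $c\in\{0,1\}$ such that, for all $x$,*
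$$|u_k(x+y)-c|\le C\lambda\big(|x|/t+\sqrt{p/t}\big).$$

**Proof.** Note that $t_k\le3t$. Part (a) follows from (4.5), and is trivial for $\lambda=1$.

For (b), apply Lemma 1 with $T=t_*$ to the first $\lfloor t_*/h\rfloor$ steps, and apply (a) to the rest of the walk. This gives the claim with $d+2\mu h$ in place of $d$. The extra term is harmless if $\mu h\le\eta$. Otherwise $\mu\eta\ge1/8$ by (4.3), and (a) already gives the claim.

For (c), put $M_j=\sum_{l\le j}\xi_l/t_{k+l}$. Summation by parts gives $|Y_j|\le2t_{k+j}\max_l|M_l|$, and $E|M_\infty|^2\le p/t_k$. By Doob's inequality,
$$E\sup_j\frac{|x+Y_j|}{t_{k+j}}\le\frac{|x|}t+4\sqrt{p/t}.\tag{4.6}$$
Stop the walk at the first $j$ for which $y=(x+Y_j)/t_{k+j}\notin K$. A plane through $y$ separates it from $K$, so (b) applies there with $d=0$ and $\mu\le|y|$. Hence
$$u_k^{2\eta}(x)-u_k^0(x)\le C\eta\big(|x|/t+\sqrt{p/t_*}\big).$$
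For $|z|\le\eta$ we have $u_k^a(x+z)\le u_k^{a+|z|}(x)$ when $a\le\eta$. Integrating over $a$ gives
$$u_k(x+z)-u_k(x)\le|z|\eta^{-1}\{u_k^{2\eta}(x)-u_k^0(x)\}.$$
The same holds with the two points exchanged. Subdividing the segment proves (c) for $|z|\le\sqrt{t_*}$. For larger $z$ the claim is trivial.

For (d), suppose first that $t>2\|y\|_K$. By (4.1), the walk from $x+y$ stays in the cone unless the supremum in (4.6) exceeds $1/(4\lambda)$. Markov's inequality gives the claim with $c=1$. Suppose next that $\|y\|_K>6t$. Then $u_k(x+y)>0$ forces $\|x+y\|_K\le t_k+2\lambda\eta\le5t$, and hence $2\lambda|x|\ge t$. This gives the claim with $c=0$. □

### 4C. Replacing the steps

For $t\ge1$, choose $k$ with $t_{k-1}\le t<t_k$. Put $u=u_{k+1}$ and
$$M(t)=\int\rho_tu_k\,dx,\qquad\Gamma_t(z)=\int\rho_t(x)u(x+z)\,dx.$$
By (4.4) and the Markov property of $W$,
$$M(t)-M(t+h)=E\Gamma_t(\xi)-E\Gamma_t(\zeta)+E[u(W(t+h));\,t<\tau\le t+h].\tag{4.7}$$
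Lemma 3(d) with $y=0$ shows that $M(t)\to\Pr\{\tau=\infty\}$ as $t\to\infty$. We integrate (4.7) over $t\ge1$ and divide by $h$. The left side becomes $h^{-1}\int_1^{1+h}M(t)\,dt-\Pr\{\tau=\infty\}$.

Since $\kappa(t)\le t/\lambda^2$ and $\kappa(t)/\sqrt{t_*}\le1/\lambda$, (3.4) gives
$$E[\kappa(\tau)(\mu+\tau_*^{-1/2});\,1<\tau<\infty]\le Cp^{1/4}/\lambda.\tag{4.8}$$
To the last term of (4.7), apply Lemma 3(b) with the tangent plane at the exit point. The conditional mean of $d$ is at most $\sqrt h\le3\eta$. By (4.8), this term contributes at most $Cp^{1/4}\eta/\lambda=Cp^{1/4}\alpha$ in total.

It remains to compare $\xi$ and $\zeta$. In the sense of distributions,
$$\partial_z^2\rho_t=(\phi_{zz}v+2\phi_zv_z+\phi_tv_{zz})1_{tK}\,dx+|\nabla\rho_t|\langle z,\mathbf n\rangle^2\,d\mathcal H|_{\partial(tK)}.\tag{4.9}$$
As $u$ is bounded and continuous, $\Gamma_t$ is twice continuously differentiable. Its remainder after the second order Taylor polynomial at $0$ is $\frac12\int\mathcal D\,d(\partial_z^2\rho_t)$, where
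$$\mathcal D(x)=2\int_0^1(1-r)\{u(x+rz)-u(x)\}\,dr.$$
The Taylor polynomial has the same expectation under $\xi$ and $\zeta$. Let $J_1,\dots,J_4$ be the integrals of $\mathcal D$ against the four terms of (4.9). We must bound $h^{-1}E\int_1^\infty|J_i|\,dt$ for $z=\xi$. The same bounds then hold for $z=\zeta$.

### 4D. The four integrals

We use repeatedly that $\min(1,|z|/\sqrt t)\le z_*/\sqrt{t_*}$.

*The boundary term.* On $\partial(tK)$, Lemma 3(b) gives $|\mathcal D|\le C\kappa(t)(z_*+\eta)(\mu+t_*^{-1/2})$. Also $E\langle\xi,\mathbf n\rangle^2(\xi_*+\eta)\le2h\eta$. The measure $\frac12|\nabla\rho_t|\,d\mathcal H\,dt$ is the exit law. So (4.8) shows that $J_4$ contributes at most $Cp^{1/4}\alpha$.

*The term with $v_{zz}$.* By Lemma 3(c), followed by Lemma 3(a) and (2.4),
$$\int\phi_t\mathcal D^2\le Cz_*\sqrt{p/t_*}\cdot\kappa(t)\frac{z_*}{\sqrt{t_*}}=C\sqrt p\,\frac{z_*^2}{\lambda^2}.$$
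Change variables by (3.3), and use $|w_{zz}|\le|z||\nabla w_z|$. Since $1/\omega$ is integrable, Cauchy–Schwarz gives
$$\int_1^\infty|J_3|\,dt\le Cp^{1/4}|z|\,Q(z)^{1/2}z_*/\lambda.$$
Apply Cauchy–Schwarz once more, now in $\xi$. By Lemma 2(c), $J_3$ contributes at most
$$Cp^{1/4}\{\delta\operatorname{tr}(AQ)\}^{1/2}\le Cp^{1/4}\{\delta\min(\delta,p^{1/4}\alpha)\}^{1/2}.$$

*The mixed term.* By (3.3), (2.4) and Lemma 3(a),
$$|J_2|\le\frac{C|z|^2}{t\sqrt{t-1}}\,\frac{z_*}{\lambda}.$$
So $J_2$ contributes at most $C\delta$.

*The term with $\phi_{zz}$.* Again (2.4) and Lemma 3(a) give $|J_1|\le C|z|^3t^{-3/2}\kappa(t)$. Hence
$$\int_1^\infty|J_1|\,dt\le C|z|^3/\lambda.\tag{4.10}$$
For $|z|>\lambda$ we need a second bound. Let $I_t(y)=\int\phi_{zz}(x)v(t,x)u(x+y)\,dx$. We claim that, uniformly in $y$,
$$\int_1^\infty|I_t(y)|\,dt\le C(1+\log p)|z|^2.\tag{4.11}$$
The bound $|I_t|\le C|z|^2\kappa(t)/t$ takes care of $t\le\lambda^2$, and also of the exceptional interval in Lemma 3(d). For the remaining $t$, subtract the constant $c$ of that lemma from $u$. We get
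$$|I_t(y)|\le\Big|\int\phi_{zz}v\Big|+\frac{C|z|^2}t\min\big(1,\lambda\sqrt{p/t}\big).$$
The first term equals $|\int\phi_zv_z|$, which is at most $C|z|^2/(t\sqrt{t-1})$. The second has integral at most $C(1+\log p)|z|^2$ over $t>\lambda^2$. This proves (4.11).

Now $J_1$ is an average of the differences $I_t(rz)-I_t(0)$. By (4.10) and (4.11), it contributes at most $C\delta_1$, where
$$\delta_1=\min\{(1+\log p)\delta,\ \beta/\sqrt{n_0}\}\ge\delta.$$

### 4E. The first $m+1$ observations

Let $1\le t<1+h$. We pass from $\Pr\{N_\varepsilon\le m\}=Eu_{m+1}^0(Y_{m+1})$ to $M(t)$ in four steps. By Lemma 3(a), each cost below is multiplied by $C\lambda^{-2}$.

1. Replace $Y_{m+1}$ by $W(t_{m+1})$. The cost is $\Delta_{m+1}$.
2. Replace $W(t_{m+1})$ by $W(t)$. By (2.4), the cost is $C\sqrt{ph}$.
3. Replace $u_{m+1}^0$ by $u_{m+1}$. Since $\mathcal K^0_{m+1}=\mathcal K^a_{m+1}\ominus aB$, (2.3) bounds the cost by $Cp^{1/4}\eta$.
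4. Remove the event $\{\tau\le t\}$. The function $u_{m+1}$ vanishes outside $t_{m+1}K+\eta B$. The probability that $W(t)$ lies in this set but not in $tK$ is at most $C(p^{1/4}\eta+\sqrt p\,h)$. This follows from (2.3) and the total variation distance between normal laws whose scales differ by a factor at most $1+h$. By (3.5), the remaining cost is $C\sqrt{ph}$.

Collecting terms, and using (4.3) and $\alpha\le\delta$, we reach
$$|\Pr\{N_\varepsilon\le m\}-F(m\varepsilon^2)|\le C\Big[\frac{\Delta_{m+1}}{\lambda^2}+\delta_1+p^{1/4}\{\delta\min(\delta,p^{1/4}\alpha)\}^{1/2}\Big].$$
Now apply (2.5), together with $L(m)\le\lambda\delta$, $\delta\le\beta/\sqrt{n_0}$ and $\alpha\le b/\sqrt{n_0}$. This proves (2.1) and (2.2) at $y=m\varepsilon^2$.

For general $y\ge\varepsilon^2$, take $m=\lfloor y/\varepsilon^2\rfloor$. By (4.2) and (4.3), $F$ changes by at most $C\alpha$ between $m\varepsilon^2$ and $y$. Also $n_0\le n_y\le2n_0$, so $L(n_0)\le\sqrt2L(n_y)$.

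For $y<\varepsilon^2$, the theorem is trivial if $\varepsilon>\sigma$. Otherwise, bound both probabilities by their values at $y=\varepsilon^2$, and use $F(\varepsilon^2)\le C/n_y\le CL(n_y)$. □

## 5. Applications to special cases

For smooth estimators, the remainder in (1.1) is quadratic in some average. Let $U_i$ be a countable family of centred variables, determined by the $i$th observation, and let $\|\cdot\|_\infty$ be the supremum norm over the family. Assume that, for all $n\ge1$,
$$\begin{gathered}E\|U_1+\dots+U_n\|_\infty^2\le c_1n,\\ \Pr\{|R_k|>\|\bar U_k\|_\infty^2\text{ for some }n<k\le2n\}\le c_2/\sqrt n.\end{gathered}\tag{5.1}$$

**Theorem 2.** *Suppose that (1.1) and (5.1) hold, and that $\beta$ is finite. Then*
$$\sup_y|\Pr\{\varepsilon^2N_\varepsilon\le y\}-F(y)|\le C(\Lambda+p^{1/4}c_1+c_2)\,\varepsilon/\sigma.$$

**Proof.** Write $\Lambda'=\Lambda+p^{1/4}c_1+c_2$ and $\gamma=\varepsilon/\sigma$. We may assume $\gamma\le\frac12$. Let $K_0=\{x:\|\Sigma^{1/2}x\|<\varepsilon\}$. Let $E_n$ be the event that $\bar Z_k+R_k\in K_0$ for all $n<k\le2n$, and let $E_n^0$ be the same event without $R_k$. We first show that
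$$\Pr(E_n\triangle E_n^0)\le C\Lambda'/\sqrt n\quad\text{for }n\ge2.\tag{5.2}$$

Put $\mathcal K^a=\bigcap_{n<k\le2n}\{kK_0+aB-(S_k-S_n)\}$. If $k|R_k|\le a$ throughout the window, then $E_n\triangle E_n^0$ implies
$$S_n\in\mathcal K^a\setminus(\mathcal K^a\ominus2aB).\tag{5.3}$$
Split the first $n$ observations into two halves, and let $T_1,T_2$ be the norms of the sums of the $U_i$ over them. Let $T_3=\max_{n<k\le2n}\|U_{n+1}+\dots+U_k\|_\infty$, and put $a_i=9\max(T_i,T_3)^2/n$ for $i=1,2$. Doob's inequality gives $Ea_i\le45c_1$.

Outside the exceptional event in (5.1), we have $k|R_k|\le\max(a_1,a_2)$ throughout the window. So $E_n\triangle E_n^0$ implies (5.3) with $a=a_1$ or with $a=a_2$. Both $a_1$ and $\mathcal K^{a_1}$ are independent of the second half. Condition on everything else, and apply (2.3) and (2.5) to that half. Then (5.3) with $a=a_1$ has conditional probability at most $C(p^{1/4}a_1+\Lambda)/\sqrt n$. The case $a=a_2$ is symmetric, and (5.2) follows.

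Let $N_\varepsilon^0$ be the last time for the linear part, and take $m\ge m_0=\lceil\beta/\gamma\rceil$. Suppose that exactly one of $N_\varepsilon\le m$ and $N_\varepsilon^0\le m$ holds. Then almost surely, for some $n=2^jm$, the event $E_n\triangle E_n^0$ occurs and $\bar Z_k\in K_0$ for all $k>2n$. Indeed, if $N_\varepsilon^0\le m$, take any window in which the estimator misses. Otherwise take the last window in which the linear part misses.

The set $K_0$ lies in a slab of half-width $\gamma$. Apply Lemma 1 with $h=1$, $\eta=\beta$, $\lambda=1/\gamma$ and $T=\gamma^{-2}$. As in (4.5), the conditional probability of the second event, given the first $2n$ observations, is at most $C(n\gamma+\beta)\gamma\le Cn\gamma^2$. Thus
$$|\Pr\{N_\varepsilon\le m\}-\Pr\{N_\varepsilon^0\le m\}|\le C\Lambda'\sum_{n=2^jm}n^{-1/2}\min(1,n\gamma^2)\le C\Lambda'\gamma.$$
Theorem 1 now gives the result for $y\ge m_0\varepsilon^2$. For smaller $y$, use monotonicity and $F(m_0\varepsilon^2)\le C\beta\gamma$. □

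In the following cases we assume that the influence function has a finite third moment and a nonsingular covariance matrix. Theorem 2 then gives the rate $\varepsilon$ in every norm. Euclidean norms fit (5.1) by taking projections on a countable dense set of directions.

**5A. Smooth functions of averages.** Let $\hat\theta_n=g(\bar V_n)$, where the i.i.d. vectors $V_i$ have finite variance and $g$ has a Lipschitz derivative near $EV$. Then $|R_k|\le c|\bar V_k-EV|^2$ whenever $\bar V_k$ lies in a fixed neighbourhood of $EV$. Take $U_i=\sqrt c\,(V_i-EV)$. Kolmogorov's inequality bounds the exceptional probability in (5.1) by $O(1/n)$.

**5B. Maximum likelihood estimators.** Consider an estimating equation $\bar g_n(\theta)=n^{-1}\sum_{i\le n}g(X_i,\theta)=0$ with $Eg(X,\theta_0)=0$. Suppose that the derivative $\dot g(X,\theta_0)$ has finite variance and nonsingular mean $-J$. Suppose also that $\dot g(x,\cdot)$ is Lipschitz near $\theta_0$ with constant $H(x)$, where $EH(X)^2<\infty$.

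Let $U_i$ collect the centred values of $g(X_i,\theta_0)$, $\dot g(X_i,\theta_0)$ and $H(X_i)$. When $|\bar U_k|$ is below a fixed threshold, $\theta\mapsto\theta+J^{-1}\bar g_k(\theta)$ is a contraction of a fixed small ball around $\theta_0$. The unique root in that ball is within $O(|\bar U_k|)$ of $\theta_0$. By Taylor's formula it equals
$$\theta_0+J^{-1}\bar g_k(\theta_0)+O(|\bar U_k|^2).$$
After rescaling $U_i$, condition (5.1) holds for this root. It also holds for any estimator that agrees with the root throughout $(n,2n]$ with probability $1-O(n^{-1/2})$. This includes the maximum likelihood estimator when the log-likelihood is concave, whether or not the model is correct.

**5C. Differentiable functionals.** Let $\hat\theta_n=T(F_n)$, where $F_n$ is the empirical distribution function of a sample from $F_0$. Suppose that the linear expansion of $T$ at $F_0$ has remainder $O(\|F_n-F_0\|_\infty^2)$ near $F_0$. Take $U_i$ proportional to $(1\{X_i\le x\}-F_0(x))_{x\in\mathbb Q}$. The Dvoretzky–Kiefer–Wolfowitz inequality gives both parts of (5.1).

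## 6. Sharpness of the rates

Take $p=1$, $\Sigma=1$ and $R_n=0$, with the absolute value as norm. Let $\varepsilon\le\frac13$, $m=\lceil\varepsilon^{-2}\rceil$ and $y=m\varepsilon^2$, so that $1\le y\le2$. In this section $c$ denotes positive absolute constants.

**Theorem 3.** (a) *If $Z$ is standard normal, then $\Pr\{N_\varepsilon\le m\}-F(y)\ge c\varepsilon$.*

(b) *For each $0<\delta\le\frac12$ there is a standardised $Z$ such that $\Pr\{N_\varepsilon\le m\}-F(y)\ge c\delta$ and $E|Z|^q\le C(1+\delta\varepsilon^{2-q})$ for all $2\le q\le3$.*

Thus no moment assumption gives a rate better than $\varepsilon$ in general. Moreover, for $2<q\le3$ and any sufficiently large $\beta_q$, the worst-case error over $E|Z|^q\le\beta_q$ has exact order $\min(1,\beta_q\varepsilon^{q-2})$.

**Proof.** (a) In the notation of 4A, the walk may be taken to be $W(t_k)$. The difference is then the probability that $W$ leaves the cone but is inside it at every grid point $t_k>1$.

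We have $\Pr\{1<\tau\le2\}\ge c$. By symmetry, suppose that the exit is through the upper line, and let $t_k$ be the next grid point. With conditional probability at least $c$,
$$W(t_k)-W(\tau)\in(-\sqrt h,0),\qquad W(t_{k+1})-W(t_k)\in(-2\sqrt h,-\sqrt h).$$
Then $W(t_k)$ is inside the cone, and $W(t_{k+1})$ is positive and at least $\sqrt h$ below the upper line. From there $W$ reaches zero before rising by $\sqrt h$ with probability at least $c\sqrt h$. From zero it never leaves the cone with probability at least $1-2e^{-2}$. Since $\sqrt h\ge\varepsilon/\sqrt2$, the claim follows.

(b) Let $Z=\sqrt{1-\delta}\,G+J$, with $G$ standard normal. The independent variable $J$ takes each of the values $\pm M/\varepsilon$ with probability $\delta\varepsilon^2/(2M^2)$, and is zero otherwise. Here $M$ is a large absolute constant, and the moment bound is immediate.

Let $N'_\varepsilon$ be the last time for the normal part alone. Embedding this part in Brownian motion gives $EN'_{\varepsilon/2}\le C/\varepsilon^2$ and
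$$\Pr\{N'_\varepsilon\le m\}\ge F(y/(1-\delta))\ge F(y)+c\delta,$$
since $F$ has a continuous positive density on $[1,4]$.

Suppose $N'_\varepsilon\le m<N_\varepsilon$. Then either $\sup_n|\bar J_n|\ge\varepsilon/2$, or $J_i\ne0$ for some $i\le N'_{\varepsilon/2}$. The maximal inequality for reverse martingales bounds the first probability by $2E|J|/\varepsilon=2\delta/M$. By independence, the second is at most $C\delta/M^2$. Taking $M$ large completes the proof. □

## 7. Complementary remarks

**7A. Sequential confidence regions.** Suppose that $\Sigma$ is known. Choose $y$ with $F(y)=0.95$, and let $m=\lfloor y/\varepsilon^2\rfloor$. Under the conditions of Theorem 2, the regions $\{\theta:\|\theta-\hat\theta_n\|<\varepsilon\}$ cover $\theta_0$ simultaneously for all $n>m$ with probability $0.95+O(\varepsilon)$. The inequalities hold for every $p$, so the dimension may grow as $\varepsilon$ shrinks.

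**7B. The dimension factor.** We have not decided whether $\Lambda$ can be replaced by $\beta$ for every distribution, as it can at a single sample size. The remaining case is that of a third moment concentrated in few directions. There the proof loses a factor $p^{1/4}$, through (2.3), (3.4) and Lemma 3(c).

**7C. Other quantities.** Sample quantiles have remainders of order $n^{-3/4}$, so Theorem 2 is not designed for them, and we claim only the bound in Remark (ii). The number of $\varepsilon$-misses is not treated here, since its level sets are not convex in the path.
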